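# What Chinese restaurants and Indian buffets learn: exact posterior asymptotics for latent classes and features

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting posterior of Dirichlet and Pitman–Yor mixtures, and of latent feature models with generalized beta process priors, when the data have $k<\infty$ components. The limit is an explicit non-Gaussian law at scale $n^{-1/2}$. It holds even for kernels whose infinite mixtures are not identifiable. A prior that generates $\beta\log n$ components yields $\frac\beta2\log n$ a posteriori, and Pitman–Yor growth $n^\alpha$ becomes $n^{\alpha/2}$. A gamma hyperprior does not restore consistency. In a Gaussian location Dirichlet mixture with hyperprior shape $a$, the posterior probability of the true number of clusters tends to $2^{-(a+k-1)}$. The power-law Indian buffet behaves differently: its exact contraction rate is $n^{-(1-\alpha)/(2-\alpha)}$.

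## 1. Introduction

Roy [R] showed that every exchangeable partition generates a prior on latent features. If the partition has structural density $\varsigma$, the feature probabilities and labels form a Poisson process with intensity
$$\gamma\,w^{-1}\varsigma(w)\,dw\,H(dx).\tag{1}$$
This is a *generalized beta process*. The Chinese restaurant gives the Indian buffet [GG], and the two-parameter restaurant gives the power-law buffet [TG]. Both families of priors are used to learn latent components without fixing their number. We determine what they learn when that number is finite.

**Best previous results.**

- Miller and Harrison [MH] proved that Dirichlet and Pitman–Yor mixtures with fixed parameters are inconsistent for the number of components.
- Ascolani, Lijoi, Rebaudo and Zanella [ALRZ] proved that a hyperprior on the Dirichlet concentration $\theta$ can restore consistency. They treat separated kernels of bounded support, and Gaussian kernels with constant data. Well-specified Gaussian mixtures were left open.
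- Nguyen [N] obtained logarithmic Wasserstein rates for the mixing measure in Gaussian Dirichlet mixtures. For a finite truth with $p$ parameters, Hairault, Robert and Rousseau [HRR] bounded the evidence above by $n^{-p/2-\delta}$ for some $\delta>0$.
- Ascolani [A] treats Dirichlet mixtures of smooth location kernels on a compact parameter set. He proves the Wasserstein rate $n^{-1/2+\delta}$ for every $\delta>0$ and the evidence lower bound $n^{-(p+\theta)/2}$. For sufficiently large $\theta$, he shows that the number of clusters lies between two multiples of $\log n$.
- Contraction results for the Indian buffet [CGZ, L] let the dimension of the observations grow. I know of none in fixed dimension.

**What is new.** Theorem 1 gives the full limit of the posterior and of the evidence, the exact rate $n^{-1/2}$, and limit laws for the number of components. It covers every concentration parameter, Pitman–Yor priors and feature models. It also covers kernels, such as location–scale families, whose infinite mixtures need not be identifiable [LBRH]. Theorem 2 answers the hyperprior question negatively for analytic kernels and gives a universal limit. Theorem 3 gives the exact rate for power-law buffets. All results concern a fixed finite truth.

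## 2. Models and results

Let $G=\sum_iw_i\delta_{x_i}$ be a discrete measure on $\mathbb R^d$. Write $|G|$ for its mass, $Gg=\int g\,dG$, and $f_G$ for the density of one observation. The data $Y=(Y_1,\dots,Y_n)$ are i.i.d. from $f_0=f_{G_0}$, where $G_0=\sum_{j=1}^kw_j^0\delta_{x_j^0}$ has exactly $k\ge1$ atoms. The base probability measure $H$ has a bounded density $H'$, continuous and positive at each $x_j^0$.

For a prior $\Pi$, put
$$L_n(G)=\prod_i\frac{f_G(Y_i)}{f_0(Y_i)},\qquad Z_n=\int L_n\,d\Pi .$$
Let $K_n$ be the number of atoms used by at least one observation. Limits of posterior probabilities are in probability under the true law $P_0$.

**Mixtures.** Here $f_G=\int f_x\,G(dx)$ and $G\sim\mathrm{PY}(\alpha,\theta,H)$, with $0\le\alpha<1$ and $\theta>-\alpha$. The case $\alpha=0$ is the Dirichlet process. The measure $H$ lives on a compact convex set $\mathcal X$ inside an open convex set $O$. The $f_x$, $x\in O$, are positive densities on a standard Borel space, and we assume:

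- **(M1)** $x\mapsto f_x\in L^1$ is real analytic.
- **(M2)** The functions $f_x,\partial_1f_x,\dots,\partial_df_x$, taken over any finite set of distinct points $x$, are linearly independent.
- **(M3)** $x\mapsto f_x/f_0\in L^2(f_0)$ is defined near each $x_j^0$ and differentiable at $x_j^0$.
- **(M4)** For Theorem 1 only: $\sup_{x\in\mathcal X}\int f_x^2/f_0<\infty$.

Gaussian location, Poisson and Cauchy location–scale kernels satisfy all four conditions. Gaussians with unknown mean and covariance satisfy (M1)–(M3). They satisfy (M4) if each allowed covariance is $\prec2\Sigma_j^0$ for some true covariance $\Sigma_j^0$.

We also allow the *textbook model*: $\alpha=0$, $f_x=N(x,I)$, and $H$ has a finite second moment. In this case neither compactness nor (M4) is required.

**Features.** This is the linear Gaussian model of [GG]. The atoms of $G$ have intensity (1), where $\varsigma$ is a positive continuous probability density on $(0,1)$. Let $Q_G$ be the law of $\sum_iB_ix_i$ with independent $B_i\sim\mathrm{Bernoulli}(w_i)$. Then $f_G=\phi*Q_G$, where $\phi$ is the standard normal density.

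We assume that $H$ has a finite second moment, that $w_j^0<1$, and that the $2^k$ subset sums of the $x_j^0$ are distinct. Except in Theorem 3, we also assume
$$\int_0^1|\varsigma(w)-\varsigma_0|\,\frac{dw}w<\infty\quad\text{for some }\varsigma_0>0,\tag{2}$$
and we set $\alpha=0$. The usual Indian buffet has $\varsigma(w)=\theta(1-w)^{\theta-1}$ and satisfies (2).

**Local coordinates.** Let $u\in\mathbb R^p$ list the locations and free weights of a $k$-atom parameter $G_u$, with $G_{u_0}=G_0$. Let $\xi$ collect the remaining atoms of $G$.

| | Mixtures | Features |
|---|---|---|
| $G$ | $(1-\lvert\xi\rvert)G_u+\xi$ | $G_u+\xi$ |
| number $k'$ of free weights | $k-1$ | $k$ |
| $\beta$ | $\theta+k\alpha$ | $\gamma\varsigma_0$ |
| $g_x$ | $f_x/f_0-1$ | $f_0(\cdot-x)/f_0-1$ |

Thus $p=kd+k'$. Let $\mathcal G_r$ be the set of $G$ having such a decomposition with $|u-u_0|\le r$ and $|\xi|\le r$. For a small fixed $r$ the decomposition is unique. On that set put
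$$t=n^{-1/2},\qquad h=(u-u_0)/t,\qquad\zeta=\xi/t,$$
and put $(h,\zeta)=0$ elsewhere.

Let $\mathcal L$ be the image of $\sigma^{\beta-1}d\sigma\otimes\mathrm{PY}(\alpha,\beta,H)(dG')$, $\sigma>0$, under $\zeta=\sigma G'$. For $\alpha=0$ this is a multiple of the measure studied in [TVY]. Set $\Lambda=dh\otimes\mathcal L$.

Let $\dot g$ be the score of $u\mapsto f_{G_u}$ at $u_0$, and let $W$ be the isonormal Gaussian process on $L^2(f_0)$. Define
$$g_{h,\zeta}=h\cdot\dot g+\int g_x\,\zeta(dx),\qquad L(h,\zeta)=\exp\{W(g_{h,\zeta})-\tfrac12\|g_{h,\zeta}\|^2\}.$$

**Theorem 1 (the limiting posterior).**

(a) Almost surely $0<\int L\,d\Lambda<\infty$. There is an explicit $c_*>0$ such that, jointly for any finitely many bounded measurable $\varphi$,
$$n^{(p+\beta)/2}\int\varphi(h,\zeta)L_n\,d\Pi\ \Rightarrow\ c_*\int\varphi L\,d\Lambda .$$
In particular $n^{(p+\beta)/2}Z_n\Rightarrow c_*\int L\,d\Lambda$, and the posterior mean of $\varphi$ converges in law to $\int\varphi L\,d\Lambda/\int L\,d\Lambda$.

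(b) If $M_n\to\infty$, then $\Pi(\mathcal G_{M_n/\sqrt n}\mid Y)\to1$. For mixtures, also $\Pi(W_1(G,G_0)\le M_n/\sqrt n\mid Y)\to1$.

(c) If $\alpha=0$, then for every real $y$,
$$\Pi\Big(K_n\le\tfrac\beta2\log n+y\sqrt{\tfrac\beta2\log n}\ \Big|\ Y\Big)\to P(N(0,1)\le y).$$

(d) For mixtures with $\alpha>0$, the difference $n^{-\alpha/2}K_n-|\zeta|^\alpha S_\alpha(\zeta/|\zeta|)$ tends to zero in posterior probability.

Here $S_\alpha(G')\in(0,\infty)$ is the $\alpha$-diversity: the almost sure limit of $m^{-\alpha}$ times the number of distinct values in $m$ draws from $G'$ [P, §3.3].

**Theorem 2 (hyperpriors).** Let $\alpha=0$, and randomize $\theta$ (mixtures) or $\gamma$ (features). Suppose $\beta$ has all moments finite and has density $\pi(\beta)\sim\pi_0\beta^{a-1}$ at zero, with $a,\pi_0>0$. Put
$$\kappa=a+k',\qquad\lambda=H\{x:g_x\in L^2(f_0)\}.$$
Then $\lambda>0$ and
$$\Pi(K_n=k\mid Y)\le(1-\lambda/2)^\kappa+o_P(1).$$
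If $\lambda=1$, then for every $j\ge0$,
$$\Pi(K_n=k+j\mid Y)\to q_j:=\frac{\Gamma(\kappa+j)}{\Gamma(\kappa)\,j!}\,2^{-\kappa-j}.$$

We have $\lambda=1$ for feature models, for the textbook model, and under (M4). The limit then does not depend on the kernel, the dimension, the base measure or the separation of the components. For example, with three unit-variance Gaussian components and an exponential prior on $\theta$, the posterior probability of three clusters tends to $1/8$.

**Theorem 3 (power-law buffets).** In the feature model, let $H$ have compact support. Replace (2) by $\varsigma(w)\asymp w^{-\alpha}$ as $w\to0$, where $0<\alpha<1$. Put $\varepsilon_n=n^{-(1-\alpha)/(2-\alpha)}$. If $M_n\to\infty$, then
$$\Pi\big(\varepsilon_n/M_n\le\|f_G-f_0\|_1\le M_n\varepsilon_n\mid Y\big)\to1 .$$

Thus the two-parameter restaurant attains the parametric rate, while the buffet that Roy's construction associates with it does not.

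**Method.** As in [RM, HRR, A], we compare the prior mass of unwanted configurations with the evidence. The main new ingredient is a prior estimate with no logarithmic loss (Proposition 5). It is formulated for a single bounded statistic, so no entropy bounds are needed. Throughout, $c$ and $C$ are positive constants that may change.

## 3. The prior near the truth

Put $\mathfrak m(r)=r^{p+\beta}$ for a fixed prior, and $\mathfrak m(r)=r^p\{\log(e+1/r)\}^{-\kappa}$ for a hyperprior. In both cases $\mathfrak m(jr)\le Cj^C\mathfrak m(r)$ for $j\ge1$.

Let $\mathrm{Ga}_\beta$ be the law of the gamma process with intensity $\beta w^{-1}e^{-w}dw\,H(dx)$. Its total mass is gamma distributed and independent of its normalization, which is a Dirichlet process. So for $\alpha=0$,
$$\mathrm{Ga}_\beta(d\zeta)=e^{-|\zeta|}\mathcal L(d\zeta)/\Gamma(\beta).\tag{3}$$

**Proposition 4.** We have $\Pi(\mathcal G_r)\asymp\mathfrak m(r)$ as $r\to0$. For each fixed $M$:

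(a) For a fixed prior, $t^{-p-\beta}$ times the image of $\Pi|_{\mathcal G_{Mt}}$ under $(h,\zeta)$ converges in total variation to $c_*\Lambda$ restricted to $\{|h|,|\zeta|\le M\}$.

(b) For a hyperprior, the law of $(h,\zeta)$ given $\mathcal G_{Mt}$ is within $o(1)$ in total variation of the following law. The vector $h$ is uniform on $\{|h|\le M\}$. Independently, $\tau\sim\mathrm{Gamma}(\kappa,1)$ and $\zeta\mid\tau\sim\mathrm{Ga}_{\tau/\log(1/t)}$.

*Proof.* For mixtures, write $G=\sum_i P_i\delta_{X_i}$, where $P_i=V_i\prod_{l<i}(1-V_l)$ and the $V_i\sim\mathrm{Beta}(1-\alpha,\theta+i\alpha)$ are independent. These weights are in size-biased order [P, §3.2]. Divide the density of $(P_1,\dots,P_k)$ by the selection probability $\prod_jw_j/(1-\sum_{l<j}w_l)$. This shows that ordered $k$-tuples of distinct atoms have intensity
$$c_k\,\epsilon^{\beta-1}\prod_{j=1}^kw_j^{-1-\alpha}\,dw_j\,H(dx_j),\qquad\epsilon=1-\sum_jw_j,\tag{4}$$
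and that the remaining measure is $\epsilon G'$, with $G'\sim\mathrm{PY}(\alpha,\beta,H)$ independent of the tuple. Here $c_k=\prod_{j\le k}\mathrm B(1-\alpha,\theta+j\alpha)^{-1}$, which equals $\theta^k$ when $\alpha=0$.

The change of variables to $(u,\epsilon)$ has Jacobian $(1-\epsilon)^{k-1}$. Rescaling gives (a), with $c_*=c_k\prod_j(w_j^0)^{-1-\alpha}H'(x_j^0)$.

For features, the Mecke formula says that $u$ has the $k$-fold product of (1) as intensity, and that $\xi$ is an independent copy of $G$. By (2), the intensity of $\xi$ differs from that of $\mathrm{Ga}_\beta$ by a finite signed measure proportional to $\beta$. Let $A$ be its total mass.

Under the two laws, the probabilities of having no weight above $r$ are of order $r^\beta$, and their ratio tends to $e^{-A}$. Given this event, the two Poisson laws are within $o(1)$ in total variation. So on $\{|\xi|\le r\}$, the law of $\xi$ equals $e^{-A}\mathrm{Ga}_\beta$ up to $o(r^\beta)$ in total variation, uniformly for bounded $\beta$. Now (3) gives (a), with
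$$c_*=e^{-A}\Gamma(\beta)^{-1}\prod_j\gamma\varsigma(w_j^0)H'(x_j^0)/w_j^0 .$$

For (b), these computations show in both models that $\Pi(\mathcal G_r\mid\beta)\sim c\beta^{k'}r^{p+\beta}$ as $\beta,r\to0$. They also give $\Pi(\mathcal G_r\mid\beta)\le C\beta^{k'}r^p(Cr)^\beta$ for all $\beta$ and small $r$. Values of $\beta$ bounded away from zero are therefore negligible. By dominated convergence, $\Pi(\mathcal G_r)\asymp\mathfrak m(r)$, and the conditional law of $\tau=\beta\log(1/t)$ tends to $\mathrm{Gamma}(\kappa,1)$ in total variation.

Given $\beta$, up to $o(1)$ in total variation, $h$ is uniform, $\zeta/|\zeta|$ is Dirichlet, and $|\zeta|$ has density $\beta\sigma^{\beta-1}M^{-\beta}$ on $(0,M)$, all independently. As $\beta\to0$, this last density is within $o(1)$ in $L^1$ of the $\mathrm{Gamma}(\beta,1)$ density. ∎

## 4. The small-ball estimate

We use a statistic $\psi$ with values in the unit ball of a separable real Hilbert space $\mathcal H$. Put
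$$D(G)=\Big\|\int\psi\,(f_G-f_0)\Big\|,\qquad\mathcal B_r=\{G:D(G)\le r\}.$$

For mixtures on compact $\mathcal X$, take $\psi=(2^{-l}1_{A_l})_{l\ge1}$, where the $A_l$ form a countable generating algebra. Then $f\mapsto\int\psi f$ is injective on $L^1$.

For features, and for the textbook model (where we set $Q_G=G$), take
$$\psi(y)(\omega)=e^{i\omega\cdot y+(|\omega|^2-1)/2}$$
in $L^2$ of the uniform law on $\{|\omega|\le1\}$. Then $D(G)=e^{-1/2}\|\hat Q_G-\hat Q_0\|$, where $Q_0=Q_{G_0}$ and hats denote characteristic functions.

In these two Gaussian cases let $S$ be the finite support of $Q_0$. With $\omega$ uniform on the ball of radius $1/\#S$, put
$$\rho(x)=\prod_{z\in S}E\{1-\cos(\omega\cdot(x-z))\}.$$
The function $\rho-1$ is the Fourier transform of a bounded function on the unit ball, and $Q_0\rho=0$. Hence
$$\rho\asymp\operatorname{dist}(\cdot,S)^2\wedge1,\qquad Q_G\rho\le CD(G).\tag{5}$$
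Related inequalities for the $L^1$ distance appear in [GH].

**Proposition 5.** For the priors of Theorems 1 and 2,
$$\lim_{M\to\infty}\limsup_{r\to0}\frac{\Pi(\mathcal B_r\setminus\mathcal G_{Mr})}{\mathfrak m(r)}=0 .$$
In particular, $\Pi(\mathcal B_r)\le C\mathfrak m(r)$ for all $r>0$.

### 4.1 Proof for mixtures

First let $\mathcal X$ be compact. The map $\Phi(x)=\int\psi f_x$ is analytic, has norm at most one, and inherits (M2). Let $P_{(m)}$ denote the $m$th largest weight.

**Lemma 6.** For every integer $q\ge1$ there are $m$ and $C$ with the following property. If $G=\sum_i P_i\delta_{X_i}$ has i.i.d. $H$ locations independent of its weights, then for all $b\in\mathcal H$ and $r>0$,
$$P\big(\|G\Phi-b\|\le r\mid(P_i)\big)\le C(r/P_{(m)})^q .$$

*Proof.* We use the following theorem [S, Ch. VIII, §3.2]. If a connected real analytic submanifold of Euclidean space lies in no affine hyperplane, then every smooth compactly supported density on it has Fourier transform $O(|\omega|^{-\delta})$ for some $\delta>0$.

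The range of $\Phi$ spans an infinite-dimensional space. So there is a bounded linear $T:\mathcal H\to\mathbb R^q$ such that $1$, the coordinates of $x$, and the coordinates of $T\Phi(x)$ are linearly independent. Choose $\chi\in C_c^\infty(O)$ with $\chi\ge H'$. The theorem, applied to the graph of $T\Phi$, gives
$$\Big|\int e^{i\omega\cdot T\Phi(x)}\chi(x)\,dx\Big|\le C(1+|\omega|)^{-\delta}.$$

Take $m>q/\delta$ and weights $v_1,\dots,v_m\ge v$. The image of $\chi^{\otimes m}$ under $\sum_i v_iT\Phi(x_i)$ has Fourier transform at most $C(1+v|\omega|)^{-m\delta}$ in modulus. It therefore has density at most $Cv^{-q}$. Now condition on the locations of all but the $m$ largest atoms. ∎

We also need a bound on the weights. The $m$th largest of $V_1,\dots,V_N$ is at least $\prod_{l\le N}V_l^{1/(N-m+1)}$. Hence, if $q\ge 0$, $\delta_0\le(1-\alpha)/4$, and $N$ is large in terms of $m$, $q$ and $\alpha$,
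$$P_1^{-\delta_0}P_{(m)}^{-q}\le\prod_{l\le N}V_l^{-(1-\alpha)/2}(1-V_l)^{-q}.\tag{6}$$

Fix an integer $\bar\beta\ge\beta$. When $\alpha=0$, all constants in Steps 1–3 are uniform over $0<\theta\le\bar\beta$.

**Step 1: there is a large atom near each true atom.** Fix disjoint closed balls $U_j\subset\mathcal X$ centred at the $x_j^0$. Lemma 6 with $q=2(p+\bar\beta+1)$ gives an $m$ such that
$$\Pi(\mathcal B_r,\ P_{(m)}\ge\sqrt r)\le Cr^{p+\bar\beta+1}.$$

The weights below $\sqrt r$ have total mass at most $N\sqrt r+\prod_{l\le N}(1-V_l)$, for any $N$. For each integer $j\ge1$,
$$E\prod_{l\le N}(1-V_l)^j=\prod_{l\le N}\prod_{i=0}^{j-1}\Big(1-\frac{1-\alpha}{\theta+l\alpha+1-\alpha+i}\Big)\le C_jN^{-j(1-\alpha)}.$$
Take $N=\lfloor r^{-1/4}\rfloor$ and $j$ large. For any fixed $\eta\in(0,1/2)$, the small weights then have total mass at most $\eta$, except with probability $O(r^{p+\bar\beta+1})$.

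Suppose $G\in\mathcal B_r$ avoids these two exceptional events. Delete its small weights and renormalize. The result $\bar G$ has at most $m$ atoms, and $D(\bar G)\le r+2\eta$.

Probability measures on $\mathcal X$ with at most $m$ atoms form a weakly compact set. On this set $D$ is continuous and, by (M2), vanishes only at $G_0$. So for small $\eta$ and $r$ we have $\bar G(U_j)\ge w_j^0/2$ for every $j$. Hence $G$ has an atom in each $U_j$ of weight at least $c_0:=\min_jw_j^0/(4m)$.

Write these atoms as $z=(w_j,x_j)_{j\le k}\in\mathcal Z:=\prod_j([c_0,1]\times U_j)$, and put $F(z)=\sum_jw_j\Phi(x_j)$. By (M2), $F$ is an injective immersion on the compact convex set $\prod_j([c_0,2]\times U_j)$. It is therefore bi-Lipschitz there.

**Step 2: one extra atom can rarely be compensated.** We claim that there is $\delta_0\in(0,(1-\alpha)/4]$ such that, for all $b\in\mathcal H$, $r>0$ and $0<v\le1$,
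$$H\{y:\ \|F(z)+v\Phi(y)-b\|\le r\text{ for some }z\in\mathcal Z\}\le C(r/v)^{\delta_0}.\tag{7}$$

Consider the vectors $\Phi(x_j)$, $\partial_l\Phi(x_j)$ and $\partial_l\Phi(y)$. Their Gram determinant is analytic on $O^{k+1}$ and can vanish only when two of the points coincide. Łojasiewicz's inequality says that, on a compact set, the modulus of an analytic function is at least a constant times a power of the distance to its zero set. So there is $\nu\ge1$ such that these vectors have least singular value at least $c\eta^\nu$ whenever $x_j\in U_j$, $y\in\mathcal X$, $\eta\le1$ and $\min_j|y-x_j|\ge\eta$.

We may assume $s=r/v\le1$. Put $\eta=s^{1/(2\nu+1)}$, and consider solutions $(z,y)$ of the inequality in (7).

Suppose first that $|y-x_j|\le\eta$ for some $j$. Adding $v$ to $w_j$ gives a point $\tilde z$ with $\|F(\tilde z)-b\|\le C\eta$. By the bi-Lipschitz property, such $y$ lie in $k$ sets of diameter $C\eta$.

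Now take two of the remaining solutions, $(z,y)$ and $(z',y')$, and put $\Delta=|y-y'|$. The bi-Lipschitz property gives $|z-z'|\le Cv(s+\Delta)$. Taylor's formula and the singular value bound give
$$c\eta^\nu v\Delta\le2r+C|z-z'|^2+Cv\Delta^2\le Cv(s+\Delta^2).$$
So, for a small constant $c'$, $\Delta\le c'\eta^\nu$ implies $\Delta\le Cs\eta^{-\nu}=C\eta^{\nu+1}$. Cover $\mathcal X$ by $C\eta^{-\nu d}$ cubes of diameter $c'\eta^\nu$. The remaining $y$ then have total volume at most $C\eta^d$. This proves (7).

**Step 3: the whole remainder.** Fix $\epsilon\ge r$, put $s=r/\epsilon$, and let $G'\sim\mathrm{PY}(\alpha,\beta,H)$ have weights $P_i'$. Let $\mathcal A_\epsilon$ be the event that some $z\in\mathcal Z$ with $\sum_j w_j=1-\epsilon$ satisfies
$$\|F(z)+\epsilon G'\Phi-G_0\Phi\|\le r.\tag{8}$$
We claim that
$$P(\mathcal A_\epsilon)\le Cs^{\beta+\delta_0/2}.\tag{9}$$

Every solution $z$ is within $C\epsilon$ of the true parameter and lies in a $p$-dimensional affine space. Cover this region by $Cs^{-p}$ balls of radius $r$. On $\mathcal A_\epsilon$, the vector $G'\Phi$ then lies in one of $Cs^{-p}$ deterministic balls of radius $Cs$.

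Put $\eta=\delta_0/(2+2\bar\beta)$. Lemma 6, with exponent at least $(p+\bar\beta+1)/\eta$, gives an $m'$ such that
$$P(\mathcal A_\epsilon,\ P'_{(m')}\ge s^{1-\eta})\le Cs^{\bar\beta+1}.$$

For the complementary event, condition on everything except the first location of $G'$, and apply (7) with $v=\epsilon P_1'$. With $q=(\beta-\eta)_+$, this gives
$$P(\mathcal A_\epsilon,\ P'_{(m')}<s^{1-\eta})\le Cs^{\delta_0+(1-\eta)q}\,E\big[(P_1')^{-\delta_0}(P'_{(m')})^{-q}\big].$$
The exponent of $s$ is at least $\beta+\delta_0/2$. The expectation is finite by (6). When $\alpha=0$, each factor in (6) has mean $\beta\,\mathrm B(\frac12,\beta\wedge\eta)$, which is bounded over $0<\beta\le\bar\beta$. This proves (9).

For fixed $(\epsilon,G')$, the solutions of (8) have diameter at most $Cr$. If $M\ge1$ and $\epsilon\le Mr$, then (8) implies $G\in\mathcal G_{CMr}$. Step 1, (4) and (9) therefore give
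$$\begin{aligned}\Pi(\mathcal B_r\setminus\mathcal G_{CMr})&\le Cr^{p+\bar\beta+1}+Cc_kr^p\int_{Mr}^1\epsilon^{\beta-1}(r/\epsilon)^{\beta+\delta_0/2}\,d\epsilon\\&\le C\big(r+c_kM^{-\delta_0/2}\big)r^{p+\beta}.\end{aligned}\tag{10}$$
This proves Proposition 5 for a fixed prior.

**Step 4: hyperpriors.** Take $\bar\beta\ge p+2$. Since $c_k=\theta^{k'+1}$, the integral of (10) against $\pi$ over $\theta\le\bar\beta$ is $O(r^p\{\log(1/r)\}^{-\kappa-1})$.

For $\theta>\bar\beta$, Lemma 6 and (6) with $q=p+1$ give $\Pi(\mathcal B_r\mid\theta)\le Cr^{p+1}(2\theta)^N$. This integrates to $O(r^{p+1})$. Both contributions are $o(\mathfrak m(r))$.

**Step 5: the textbook model.** Let $\mathcal X$ be a closed ball with the true atoms in its interior, and let $G_1$ be the normalized restriction of $G$ to $\mathcal X$. Then $G_1$ is a Dirichlet process with concentration $\theta H(\mathcal X)$. It is independent of the beta variable $G(\mathcal X^c)$.

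On $\mathcal B_r$, (5) gives $G(\mathcal X^c)\le Cr$, and hence $D(G_1)\le Cr$. The first of these events has probability at most $Cr^{\theta H(\mathcal X^c)}$, uniformly for bounded $\theta$. If in addition $G_1\in\mathcal G_{Mr}$, then $G\in\mathcal G_{(M+C)r}$.

The Fourier version of $\Phi$ is analytic and satisfies (M2), so the preceding steps apply to $G_1$. Multiplying the two probabilities recovers (10). Step 4 applies with $\bar\beta\ge(p+2)/H(\mathcal X)$. ∎

### 4.2 Proof for features

Put $v(w,x)=w(1-w)(|x|^2\wedge1)$ and $T(G)=\sum_iv(w_i,x_i)$. The following lemma is deterministic.

**Lemma 7.** For small $r$, every $G\in\mathcal B_r$ can be written as $G_u+\xi$ with $T(\xi)\le Cr$ and $u\in\mathcal U(\xi,r)$. Here $\mathcal U(\xi,r)$ has volume at most $Cr^p$ and lies in a fixed compact subset of $((0,1)\times\mathbb R^d)^k$. If $|\xi|\le1/2$, then also $|u-u_0|\le C(r+|\xi|)$.

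*Proof.* For $J\subset\{1,\dots,k\}$, obtain $u^J$ from $u_0$ by the reflections $(w_j,x_j)\mapsto(1-w_j,-x_j)$, $j\in J$. Put $z_J=\sum_{j\in J}x_j^0\in S$, and write $Q_u$ for $Q_{G_u}$. Then $Q_{u^J}$ is $Q_0$ translated by $-z_J$.

*Qualitative part.* Suppose $D(G)\to0$ along a sequence. We show that along a subsequence $G=G_u+\xi$, with $u\to u^J$ and $Q_\xi\Rightarrow\delta_{z_J}$ for some $J$.

By (5), the laws $Q_G$ are tight and their limit points live on $S$. The characteristic function of a limit point agrees with $\hat Q_0$ on a ball. Hence $Q_G\Rightarrow Q_0$.

Order the atoms by decreasing $v_i=v(w_i,x_i)$, and pass to a subsequence along which each $v_i$ converges. If $\lim v_i>0$, tightness keeps $x_i$ bounded. We may then assume that this atom converges to a nondegenerate Bernoulli convolution factor of $Q_0$. Only finitely many indices behave this way, because a convolution of $m$ nondegenerate laws has at least $m+1$ support points.

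From each remaining summand $B_ix_i$ with $w_i>1/2$, subtract $x_i$. The remaining summands then form a null array. Their original sum is tight, and by Khinchin's theorem its limit laws are infinitely divisible. Being factors of $Q_0$, these laws have finite support, so they are point masses. Thus $Q_0$ is a translate of the convolution of the limiting Bernoulli factors.

Such a factorization is unique up to order and reflection. To see this, take two factorizations and choose a linear functional $\ell$ that separates $0$ and all the vectors $\pm x$ involved. Reflect so that $\ell(x)>0$ for every factor. After projection by $\ell$, the factor $(w,x)$ contributes the zeros
$$\frac{\log((1-w)/w)+i\pi(2m+1)}{\ell(x)},\qquad m\in\mathbb Z,$$
to the moment generating function. A zero with least positive imaginary part identifies a factor common to both factorizations. Cancel it and repeat. This proves the qualitative claim.

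*Quantitative part.* Fix a small $\eta>0$. By the claim, for small $r$ every $G\in\mathcal B_r$ has a decomposition with $|u-u^J|\le\eta$ and $P(|R-z_J|>\eta)\le\eta$, where $R\sim Q_\xi$.

Let $S_u$ be the support of $Q_u$. It contains $0$, its points are within $k\eta$ of the corresponding points of $S-z_J$, and each has probability at least $c$. We have
$$\sum_{z\in S_u}\rho(z+y)\ge c\,(|y-z_J|^2\wedge1)\qquad\text{for all }y.$$
For $y$ in a fixed small ball around $z_J$, the term $z=0$ suffices. For other $y$, choose $z'\in S$ maximizing $z'\cdot(y-z_J)$. Then $\operatorname{dist}(z'+y-z_J,S)\ge|y-z_J|$, and the point of $S_u$ near $z'-z_J$ suffices if $\eta$ is small.

By (5), it follows that $E(|R-z_J|^2\wedge1)\le Cr$. Hence, for $|\omega|\le1$,
$$1-Cr\le|\hat Q_\xi(\omega)|^2\le\exp\Big\{-2\sum_{(w,x)\in\xi}w(1-w)\big(1-\cos(\omega\cdot x)\big)\Big\}.$$
Taking logarithms and averaging over $\omega$ gives $T(\xi)\le Cr$. Also $|\hat Q_\xi|\ge1/2$ on the unit ball.

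Exponentials $e^{i\omega\cdot z}$ with distinct $z$ are linearly independent over polynomials in $\omega$. Since the subset sums are distinct, $u\mapsto\hat Q_u$ is an immersion at each $u^J$. It is thus bi-Lipschitz within distance $\eta$ of $u^J$.

For fixed $\xi$, the inequality $\|\hat Q_u\hat Q_\xi-\hat Q_0\|\le Cr$ therefore confines $u$ to $2^k$ sets of diameter $Cr$. Their union is $\mathcal U(\xi,r)$.

Finally, if $|\xi|\le1/2$ then $P(R=0)\ge1/2$, which forces $J=\emptyset$. The last assertion then follows from $\|\hat Q_u-\hat Q_0\|\le C(r+|\xi|)$. ∎

By Lemma 7 and the Mecke formula, for $1\le M\le1/(2r)$,
$$\Pi(\mathcal B_r\setminus\mathcal G_{CMr})\le C\gamma^kr^p\,\Pi(T\le Cr,\ |G|>Mr).$$
A second use of the Mecke formula bounds the last probability by
$$C\,E\Big[e^{-T/r}\sum_i\Big(1\wedge\frac{w_i}{Mr}\Big)\Big]=C\gamma\,E[e^{-T/r}]\iint\Big(1\wedge\frac w{Mr}\Big)e^{-v(w,x)/r}\,\frac{\varsigma(w)\,dw}w\,H(dx).$$

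Since $H'$ is bounded, $\int e^{-v(w,x)/r}H(dx)\le C\sqrt{r/w}$ for $w\le1/2$. By (2), $\varsigma(w)\,dw/w$ differs from $\varsigma_01_{\{w\le1/2\}}dw/w$ by a finite signed measure. So the double integral is at most $CM^{-1/2}+o(1)$ as $r\to0$. For the same reasons,
$$-\log E[e^{-T/r}]=\gamma\iint(1-e^{-v/r})\frac{\varsigma(w)\,dw}wH(dx)\ge\beta\{\log(1/r)-C\}.$$
Therefore, uniformly in $\gamma$,
$$\Pi(\mathcal B_r\setminus\mathcal G_{CMr})\le C\beta^{k+1}r^p(Cr)^\beta\big(M^{-1/2}+o(1)\big).$$
This proves Proposition 5 for a fixed prior. Its integral against $\pi$ is $o(\mathfrak m(r))$, which proves the hyperprior case. ∎

## 5. The likelihood

Let $\Omega_n$ be the event $\|n^{-1}\sum_i\psi(Y_i)-\int\psi f_0\|\le Rt$. Chebyshev's inequality gives $P_0(\Omega_n^c)\le R^{-2}$.

Under any $f_G$, the distance of this sample mean from its own expectation has mean at most $t$ and bounded differences $2/n$. McDiarmid's inequality gives
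$$E_0[1_{\Omega_n}L_n(G)]\le e^{-(\sqrt nD(G)-R-1)_+^2/2}\le C_Re^{-nD(G)^2/4}.\tag{11}$$
Consequently
$$E_0\Big[1_{\Omega_n}\int_{\mathcal G_{Mt}^c}L_n\,d\Pi\Big]\le C_R\sum_{j\ge1}e^{-(j-1)^2/4}\,\Pi(\mathcal B_{jt}\setminus\mathcal G_{Mt}).$$
By Proposition 5 and dominated convergence, for every $\eta>0$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}P_0\Big(\int_{\mathcal G_{Mt}^c}L_n\,d\Pi>\eta\,\mathfrak m(t)\Big)=0.\tag{12}$$

It remains to analyse $\mathcal G_{Mt}$. Put $\mathcal E(x)=1+\|g_x\|$ for mixtures and $\mathcal E(x)=e^{2|x|^2}$ for features.

**Lemma 8.** Fix $h$. Suppose either that $\zeta_n=\zeta$ is fixed with $\zeta\mathcal E<\infty$, or that $\zeta_n\mathcal E\to0$, in which case put $\zeta=0$. Then the density $f_n$ with local coordinates $(h,\zeta_n)$ satisfies
$$\big\|\sqrt{f_n}-\sqrt{f_0}\,(1+tg_{h,\zeta}/2)\big\|_2=o(t).$$

*Proof.* Suppose densities have the form $f_0(1+tg_n)$ with $g_n\to g$ in $L^2(f_0)$. Then
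$$(\sqrt{1+tg_n}-1)/t=g_n/(1+\sqrt{1+tg_n})\to g/2$$
in $L^2(f_0)$, by uniform integrability. For mixtures this applies directly, by (M3).

For features, modify the model by switching off all features of $\xi$ whenever three or more of them are active. This changes $f_n$ by $O(t^3)$ in $L^1$, and hence changes $\sqrt{f_n}$ by $o(t)$ in $L^2$. With $f_u=f_{G_u}$, the modified density is
$$f_u+\sum_ip_i\{f_u(\cdot-x_i)-f_u\}+\sum_{i<j}p_{ij}\{f_u(\cdot-x_i-x_j)-f_u\}.$$
The sums run over the atoms of $\xi$, with $|p_i-w_i|\le w_i|\xi|$ and $p_{ij}\le w_iw_j$.

Since $f_0\ge c\phi$, the map $z\mapsto\phi(\cdot-z)/f_0\in L^2(f_0)$ is $C^1$ and has norm at most $Ce^{|z|^2/2}$. After division by $f_0$, the double sum therefore has norm $O((\xi\mathcal E)^2)=O(t^2)$. By dominated convergence the other terms give $1+tg_{h,\zeta}+o(t)$. ∎

Take $\zeta$ with $\zeta\mathcal E<\infty$. Differentiability in quadratic mean implies [V, Lemma 25.14] that $g_{h,\zeta}$ is centred and
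$$\log L_n(h,\zeta)=t\sum_ig_{h,\zeta}(Y_i)-\tfrac12\|g_{h,\zeta}\|^2+o_P(1).$$
So $L_n\Rightarrow L$ in finite-dimensional distributions.

**Lemma 9.** Let $\mu$ be a probability measure on $\{|h|,|\zeta|\le M,\ \zeta\mathcal E<\infty\}$.

(a) For bounded measurable $\varphi$, $\int\varphi L_n\,d\mu\Rightarrow\int\varphi L\,d\mu$.

(b) If $|\varphi_n|\le1$ and $\varphi_n\to0$ weak-$*$ in $L^\infty(\mu)$, then $\int\varphi_nL_n\,d\mu\to0$ in probability.

*Proof.* Since $E_0L_n=EL=1$, bounded convergence applied to $L_n\wedge R$ gives
$$E_0\int(L_n-R)_+\,d\mu\to E\int(L-R)_+\,d\mu .$$
The right side tends to zero as $R\to\infty$. So we may replace $L_n$ and $L$ by $L_n\wedge R$ and $L\wedge R$.

Every moment of the bounded variable $\int\varphi\,(L_n\wedge R)\,d\mu$ now converges, by Fubini's theorem and finite-dimensional convergence. This proves (a).

In (b), the second moment is the integral of $\varphi_n\otimes\varphi_n$ against a kernel that converges in $L^1(\mu\otimes\mu)$. Since $\varphi_n\otimes\varphi_n\to0$ weak-$*$, it tends to zero. ∎

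## 6. Proofs of the theorems

For any event $\mathcal A$ concerning $G$ and the latent allocations, Fubini's theorem gives $E_0[Z_n\Pi(\mathcal A\mid Y)]=\Pi(\mathcal A)$. Once we know that $\mathfrak m(t)/Z_n=O_P(1)$, this identity and (12) give a transfer principle:
$$\Pi(\mathcal A_n\mid\mathcal G_{Mt})\to0\text{ for every }M\quad\Longrightarrow\quad\Pi(\mathcal A_n\mid Y)\to0.\tag{13}$$

Let $N_n$ be the number of atoms of $\zeta$ with mass above $t$. An atom of $\zeta$ with mass $w$ is unused with probability $(1-tw)^n$. The $k$ main atoms are all used with probability tending to one. So, uniformly over $G\in\mathcal G_{Mt}$,
$$E\big[\,|K_n-k-N_n|\ \big|\ G\big]\le o(1)+\sum_{w\le t}w/t+\sum_{w>t}e^{-w/t},\tag{14}$$
where the sums run over the masses of $\zeta$. Under $\mathrm{Ga}_\beta$, the two sums have total expectation at most $2\beta$.

### Proof of Theorem 1

We have $\zeta\mathcal E<\infty$ for $\mathcal L$-almost every $\zeta$. Under (M4) this is immediate. In the other cases it follows from (3) and $\int\log(1+\mathcal E)\,dH<\infty$.

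Let $\mu$ be the normalized restriction of $\Lambda$ to $\{|h|,|\zeta|\le M\}$. Since $E_0L_n=1$, the total variation error in Proposition 4(a) changes the rescaled likelihood integrals by $o_P(1)$. Lemma 9(a) therefore proves the convergence in (a) for the truncated integrals.

By (12), the variables $Z_n/\mathfrak m(t)$ are then tight. They dominate every truncated integral with $\varphi=1$. So the truncated limits are tight as $M\to\infty$, and monotone convergence gives $\int L\,d\Lambda<\infty$ almost surely. Positivity is clear.

Using (12) again removes the truncation. Joint convergence follows from linearity in $\varphi$. This proves (a), and also $\mathfrak m(t)/Z_n=O_P(1)$.

The first claim in (b) follows from (12). For the second, note that $\sqrt n\,W_1(G,G_0)\le C\{|h|+\int(1+|x|)\,d\zeta\}$ wherever the local decomposition is defined. The right side is finite $\Lambda$-almost everywhere, so (13) applies.

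For (c), under $\mathrm{Ga}_\beta$ the count $N_n$ is Poisson with mean $\frac\beta2\log n+O(1)$. Put
$$\varphi_n=1\Big\{N_n\le\tfrac\beta2\log n+y\sqrt{\tfrac\beta2\log n}\Big\}-P(N(0,1)\le y).$$
The atoms above any fixed level are finite in number and independent of the others. By the central limit theorem, $E[\varphi_n\chi]\to0$ for every bounded function $\chi$ of $h$ and those atoms. Here $h$ is uniform on its ball and $\zeta\sim\mathrm{Ga}_\beta$ is independent of it.

Such $\chi$ are dense in $L^1$, and by (3) the measure $\mu$ is absolutely continuous with respect to this product law. So $\varphi_n\to0$ weak-$*$ in $L^\infty(\mu)$. Lemma 9(b) and (12) give the posterior central limit theorem for $N_n$. By (14) and (13), $(K_n-N_n)/\sqrt{\log n}\to0$ in posterior probability. This proves (c).

For (d), write $\zeta=\sigma G'$. Under the model, the number of observations allocated to $\xi$ is $\mathrm{Binomial}(n,t\sigma)$, which is $\sigma\sqrt n\,(1+o_P(1))$. These observations draw their atoms independently from $G'$. So $n^{-\alpha/2}K_n\to\sigma^\alpha S_\alpha(G')$ in probability under $\mu$. Now apply Proposition 4(a) and (13). ∎

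### Proof of Theorem 2

We have $\lambda=H\{\mathcal E<\infty\}$. This equals one for features, and is positive for mixtures by (M3).

Fix $M$ and compute prior probabilities given $\mathcal G_{Mt}$ from the law in Proposition 4(b). Given $\tau$, the count $N_n$ is Poisson with mean
$$\frac\tau{\log(1/t)}\int_t^\infty e^{-w}\frac{dw}w\to\tau .$$
Hence $P(N_n=j)\to E[e^{-\tau}\tau^j/j!]=q_j$. The locations of these $N_n$ atoms are i.i.d. from $H$.

Since $\beta=\tau/\log(1/t)\to0$, three further facts hold:

- $|\zeta|\to0$ in probability.
- The atoms of $\xi$ not counted by $N_n$ have conditional expected total mass at most $\beta/n$, so their mass is $o_P(1/n)$.
- By (14), $K_n=k+N_n$ with probability tending to one.

Let $\mathcal A_j$ be the event that $N_n=j$ and $\mathcal E$ is finite at all $j$ locations. It is independent of $h$, and its probability tends to $q_j\lambda^j$.

On $\mathcal A_j$, delete the uncounted atoms. This changes the law of the whole sample by $o_P(1)$ in total variation. The remaining measure $\zeta'$ satisfies $\zeta'\mathcal E\le|\zeta|\max_{i\le j}\mathcal E(x_i)=o_P(1)$.

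By Lemma 8, the densities at $(h,\zeta')$ and $(h,0)$ are at Hellinger distance $o_P(t)$. So their $n$-fold products are within $o_P(1)$ in total variation. Thus on $\mathcal A_j$ the quantity $E_0|L_n(h,\zeta)-L_n(h,0)|$, which is at most $2$, tends to zero in prior probability. It follows that
$$\frac1{\Pi(\mathcal G_{Mt})}\int_{\mathcal A_j\cap\mathcal G_{Mt}}L_n\,d\Pi=q_j\lambda^j\,\bar L_n+o_P(1),\tag{15}$$
where $\bar L_n$ is the average of $L_n(h,0)$ over $|h|\le M$.

By Lemma 9(a), $\bar L_n$ converges in law to a positive variable. In particular $\mathfrak m(t)/Z_n=O_P(1)$. By (12) and (13), it now suffices to study $N_n$ under the posterior conditioned on $\mathcal G_{Mt}$.

Since $\mathcal A_0=\{N_n=0\}$, (15) bounds its conditional posterior probability by $q_0/\sum_{j\le J}q_j\lambda^j+o_P(1)$, for each $J$. As $J\to\infty$, this ratio tends to $(1-\lambda/2)^\kappa$.

If $\lambda=1$, the event $\{N_n>J\}$ contributes $\sum_{j>J}q_j+o(1)$ in expectation to the normalized integral in (15). Letting $J\to\infty$, the normalized integral over all of $\mathcal G_{Mt}$ is $\bar L_n+o_P(1)$. Dividing (15) by it gives the limit $q_j$. ∎

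### Proof of Theorem 3

Put $b=\alpha/(1-\alpha)$, so that $n\varepsilon_n^2=\varepsilon_n^{-b}$.

*Distances.* We first show that
$$D(G)\le\|f_G-f_0\|_1\le CD(G).$$
The left inequality is immediate. For the right one, let $|\chi|\le1$ and $g=\phi*\chi$. The derivatives of $g$ up to order two are bounded uniformly in $\chi$.

By linear independence of exponentials, there is a function $\tilde g$ with the same values and gradients as $g$ on $S$ that is the Fourier transform of a function on the unit ball with $L^2$ norm at most $C$. Then $|g-\tilde g|\le C\rho$. So (5) gives $|(Q_G-Q_0)g|\le CD(G)$. Take the supremum over $\chi$.

*Prior upper bound.* The Poisson Laplace functional gives $Ee^{-zT}\le e^{-cz^\alpha}$ for large $z$. By Lemma 7, the Mecke formula and Chernoff's bound, for small $r$,
$$\Pi(\mathcal B_r)\le C\,\Pi(T\le Cr)\le Ce^{-cr^{-b}}.\tag{16}$$

*Prior lower bound.* For small $c$, the weights below $cr^{1/(1-\alpha)}$ have expected sum at most $r/2$. Independently, there are no larger weights with probability at least $e^{-Cr^{-b}}$. Markov's inequality and the Mecke formula give $\Pi(\mathcal G_r)\ge e^{-Cr^{-b}}$ for small $r$.

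*Evidence.* For $G\in\mathcal G_r$, let $\tilde f\le f_G$ be the contribution of the event that at most one feature of $\xi$ is active. Then $\int(f_0-\tilde f)\le r^2$ and $\tilde f\ge c\phi$. Since $H$ has compact support, also $\int(\tilde f-f_0)^2/\phi\le Cr^2$. Therefore
$$\int f_0\log\frac{f_0}{f_G}\le\int\frac{(f_0-\tilde f)^2}{\tilde f}+\int(f_0-\tilde f)\le Cr^2 .$$
As $E_0(\log L_n)_+\le1$, we get $E_0(\log L_n)_-\le Cnr^2+1$ on $\mathcal G_r$. Jensen's inequality on $\mathcal G_{\varepsilon_n}$ and Markov's inequality now give
$$Z_n\ge\exp\{-O_P(n\varepsilon_n^2)\}.$$

By (16), the integral of $L_n$ over $\{D\le\varepsilon_n/M_n\}$ is $O_P(e^{-cM_n^bn\varepsilon_n^2})$. By (11), its integral over $\{D>M_n\varepsilon_n/C\}$ is $O_P(e^{-cM_n^2n\varepsilon_n^2})$. Both are $o_P(Z_n)$, which proves the theorem. ∎
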